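\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\def\bbA{{\mathbb A}_2}\def\bbH{{\mathbb H}_2}\def\bbW{{\mathbb W}}
\def\bbL{{\mathbb L}}\def\bbZ{{\mathbb Z}}
\def\cB{{\mathcal B}}\def\cG{{\mathcal G}}\def\cP{{\mathcal P}}
\def\ve{\varepsilon}\def\vp{\varphi}\def\re{{\rm e}}
\def\la{\langle}\def\ra{\rangle}
\def\Int{\operatorname{Int}}\def\dist{\operatorname{dist}}\def\diam{\operatorname{diam}}

\title{\bf The freezing threshold of the hard-core model\\ on triangular and hexagonal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mazel, Stuhl and Suhov proved that the pure phases of the hard-core model with exclusion diameter $D$, on the triangular lattice $\bbA_2$ and the honeycomb $\bbH_2$, are generated by periodic ground states once the fugacity $u$ exceeds an unspecified value $u_0(D)$ (four diameters on $\bbH_2$ are excluded). We find the optimal growth rate of this value. For each lattice there is a constant $\kappa_*\in[\sqrt3\log2,\infty)$ with the following property. For large $D$, their description holds for all $u\ge\re^{(\kappa_*+\ve)D}$, whereas for $u\le\re^{(\kappa_*-\ve)D}$ no Gibbs measure is a small perturbation of a ground state. The constant does not depend on the arithmetic of $D^2$.

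The proof rests on a Peierls bound with a constant independent of $D$ and on an asymptotically sharp count of contours. The count is obtained by a blow-up argument for displacement fields of bounded deformation. No computer assistance is used.
\end{abstract}

\section{A summary of results}

\subsection{Introduction}
We consider the hard-core (H-C) model of disks of diameter $D$ centered at sites of $\bbW$, where $\bbW$ is the unit triangular lattice $\bbA_2$ or the unit honeycomb $\bbH_2$. For large $D$ this is a fine discretization of hard disks in the plane. We ask how large the fugacity $u$ must be for the pure phases to be small perturbations of the densest packings.

High-density order in lattice H-C models goes back to Dobrushin \cite{Do} and, on $\bbA_2$, to Heilmann and Praestgaard \cite{HP}. The closest work is that of Mazel, Stuhl and Suhov \cite{MSS}. They identified the periodic ground states (PGSs), proved a Peierls bound and applied the Pirogov--Sinai (PS) theory \cite{PS,Za}. Their Theorem III says that for each $D$, apart from $D^2=4,7,31,133$ on $\bbH_2$, every extreme Gibbs measure (EGM) is generated by a PGS when $u\ge u_0(D)$.

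The Peierls constant in \cite{MSS} is of order $D^{-2}$ per \emph{template}, a rhombus of side about $D^2$. A template carries $\exp(O(D^2\log D))$ configurations, so a direct balance of energy and entropy requires $\log u$ of order $D^4\log D$. The general crystallization criteria of \cite{JL,HJ,He} also concern a fixed particle shape at sufficiently large fugacity. We know of no earlier determination of the order of $\log u_0(D)$.

We prove the following on both lattices.
\begin{description}
\item[{\rm(i)}] The Peierls constant per template can be taken independent of $D$. The number of contours with a given support and weight $u^{-d}$ is at most $\re^{(\kappa_*+\ve)Dd}$. See Theorem I.
\item[{\rm(ii)}] The description of all EGMs in \cite[Theorem III]{MSS} holds for $u\ge\re^{(\kappa_*+\ve)D}$. See Theorem II.
\item[{\rm(iii)}] The constant $\kappa_*$ cannot be lowered. For $u\le\re^{(\kappa_*-\ve)D}$, the templates around which the configuration is a PGS have density at most $\ve$, in every Gibbs measure. See Theorem III.
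\end{description}

\subsection{The method}
At $u=\re^{\kappa D}$, lengthening one contact between disks by $t$ costs a factor close to $\re^{-2\kappa t/3}$. Thus a domain wall between two slightly shifted PGSs has an energy of the same order as its entropy. This is the usual mechanism of a commensurate--incommensurate transition; cf.\ \cite{PT}.

Section 4 shows that a defect forces an energy of at least $cR$ within $R$ particle spacings, for all $R$ up to the order $D$. This gives the Peierls bound and, in Section 5, the correct order of the threshold. For the sharp constant we must show that a family of defects with much entropy can be repeated periodically at almost no extra cost. This is done in Section 6. The number of PGSs grows with $D$, so Section 7 carries out the PS argument with uniform constants, including the exclusion of non-periodic EGMs.

\section{Formal preliminaries and basic facts}

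We identify the plane with $\mathbb C$ and put $\la z,w\ra=\operatorname{Re}z\bar w$, $\omega=\re^{i\pi/3}$, $\bbA=\bbZ[\omega]$ and $\bbH=\bbA\setminus i\sqrt3\bbA$. The lattice $\bbL$ of shifts preserving $\bbW$ is $\bbA$ or $i\sqrt3\bbA$, respectively. The sides of an equilateral triangle with vertices in $\bbW$ belong to $\bbL$. The letter $e$ denotes a sixth root of unity. Positive constants $c,C$ may change from line to line and are absolute unless stated otherwise.

An \emph{admissible configuration} (AC) is a set $X\subset\bbW$ with all distances at least $D$. Each particle has weight $u$, and Gibbs measures are defined by the DLR equations. Throughout, $D$ is large and is a distance attained in $\bbW$. Let $D^*$ be the least length $\ge D$ of a vector in $\bbL$. Then $D^*=D$ on $\bbA$, and $D^*-D=O(D^{-1/2})$ on $\bbH$ \cite[Lemma 4.7]{MSS}. By \cite[Theorem I]{MSS}, the PGSs are the sets
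\[
z+\alpha\bbA,\qquad z\in\bbW,\quad\alpha\in\bbL,\quad|\alpha|=D^*.
\]
There are $O(D^4)$ of them. They are divided into equivalence classes by the symmetries of $\bbW$. Put $n_*=(D^*)^2$ and $S=\sqrt3n_*/2$, the area per particle in a PGS.

As in \cite{MSS}, \emph{templates} are the half-open rhombuses of the grid generated by $n_*$ and $n_*\omega^2$. Every PGS is invariant under the shifts of this grid and has $n_*$ particles in each template. We index templates by $\bbZ^2$ with the $\ell^\infty$-distance, call them adjacent at distance $1$, and put $\Lambda_n=\{-n,\dots,n\}^2$.

A template is \emph{$\vp$-correct} in $X$ if $X$ agrees with the PGS $\vp$ on it and on the eight adjacent ones. Let $A(X)$ be the set of \emph{incorrect} templates, those that are not $\vp$-correct for any $\vp$. If $A(X)$ is finite, the \emph{deficit} of $X$ is
\[
d(X)=\sum_{t\in A(X)}\big(n_*-\#(X\cap t)\big),
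\]
and the weight of $X$ relative to a PGS is $u^{-d(X)}$. For finite $A\ne\varnothing$, let $N(A,d)$ be the number of ACs with $A(X)=A$ and $d(X)=d$. Such an AC is determined by its restriction to $A$. The same definitions apply on a large torus made of templates.

Let $Z(R)=\sum_{X\subset R}u^{\#X}$, and let $\Psi_D(u)$ be the pressure per unit area. By submultiplicativity,
\begin{equation}\label{sub}
Z(R)\ge\exp\big(\Psi_D(u)\,{\rm area}(R)\big)
\end{equation}
for each half-open rhombus $R$ with sides in $\bbL$. Define
\begin{equation}\label{F}
\begin{gathered}
F_D(\kappa)=S\,\Psi_D(\re^{\kappa D})-\kappa D,\qquad F(\kappa)=\liminf_{D\to\infty}F_D(\kappa),\\
\kappa_*=\kappa_*(\bbW)=\inf\{\kappa>0:F(\kappa)=0\}.
\end{gathered}
\end{equation}
The function $F_D$ is convex. It is non-negative and non-increasing because the maximal particle density is $1/S$.

\section{Main theorems}

All statements hold for $\bbW=\bbA$ and for $\bbW=\bbH$.

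\begin{thmI}
{\rm(i)} The function $F$ is finite on $(0,\infty)$, and $F_D\to F$ locally uniformly there. Moreover, $\sqrt3\log2\le\kappa_*<\infty$.

{\rm(ii) (The Peierls bound)} There is an absolute constant $p>0$ such that $d(X)\ge p|A(X)|$ for all large $D$ and all $X$ with finite $A(X)$.

{\rm(iii) (The contour count)} For $\ve>0$ and $D\ge D_0(\ve)$ we have $N(A,d)\le\re^{(\kappa_*+\ve)Dd}$ for all $A,d$.

Assertions {\rm(ii)} and {\rm(iii)} also hold on all sufficiently large tori.
\end{thmI}

A single vacancy has $d=1$ and $|A|=9$, so (ii) is optimal up to the value of $p$.

We say that a PGS $\vp$ \emph{generates} $\mu_\vp$ if the Gibbs distributions with boundary condition $\vp$ converge to $\mu_\vp$ along every exhausting sequence of finite unions of templates with connected complements.

\begin{thmII}
For each $\ve>0$ there are $D_0$ and $\gamma>0$ such that the following holds for $D\ge D_0$ and $u\ge\re^{(\kappa_*+\ve)D}$.

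{\rm(i)} There is a non-empty union $\cP_u$ of PGS-equivalence classes (the dominant classes) such that each $\vp\in\cP_u$ generates an EGM $\mu_\vp$. These measures are mutually singular and inherit the symmetries between the PGSs. There are no other EGMs, periodic or not.

{\rm(ii)} Each template is $\vp$-correct with $\mu_\vp$-probability at least $1-u^{-\gamma}$. Almost surely all contours are finite, each site is enclosed by finitely many of them, and there is exactly one infinite component of correct templates, which is $\vp$-correct.

{\rm(iii)} Each $\mu_\vp$ has a convergent polymer expansion and exponential decay of correlations.

{\rm(iv)} The Gibbs distributions on tori of $n\times n$ templates converge to the uniform mixture of the $\mu_\vp$, $\vp\in\cP_u$.
\end{thmII}

\begin{thmIII}
{\rm(i)} Let $\ve>0$, $D\ge D_0(\ve)$ and $0<u\le\re^{(\kappa_*-\ve)D}$. In every Gibbs measure, almost surely, the upper density of correct templates along $\Lambda_n$ is at most $\ve$.

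{\rm(ii)} There is $c>0$ such that, for large $D$ and $0<u\le\re^{cD}$, in every Gibbs measure almost surely all components of correct templates are finite.
\end{thmIII}

Theorems II and III immediately give the following.

\begin{cor}
Let $u_*(D)$ be the infimum of all $u_0$ such that, for $u\ge u_0$, every EGM is generated by a PGS $\vp$ and makes each template $\vp$-correct with probability at least $1/2$. Then
\[
\lim_{D\to\infty}D^{-1}\log u_*(D)=\kappa_*.
\]
\end{cor}

\section{The Peierls bound}

\subsection{Excess area}
The \emph{cell} $V(x)$ of $x\in X$ is the part of its Voronoi cell within distance $D$ of $x$. Put
\[
H(x)=D\big({\rm area}\,V(x)/S-1\big).
\]
The \emph{energy} $H(B)$ of a planar set $B$ is $\sum_{x\in X\cap B}H(x)$, plus $D/S$ times the area of the part of $B$ not covered by cells. Comparing areas with a PGS gives, for finite $A(X)$,
\begin{equation}\label{total}
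\text{the total energy of $X$ equals }Dd(X).
\end{equation}
Two particles are \emph{neighbors} if their distance is less than $2D/\sqrt3$.

\begin{lemma}\label{local}
We have $H(x)\ge0$. If $H(x)\le cD$, then $x$ has exactly six neighbors $y_j$, $j\in\bbZ/6\bbZ$, its cell is the hexagon they cut out, and
\begin{equation}\label{hex}
|y_j-x|\le D+1+CH(x),\qquad|y_{j+1}-x-\omega(y_j-x)|\le CH(x).
\end{equation}
If the $y_j$ are within $\Delta$ of the vertices of a regular hexagon of side $D$ centered at $x$, then
\begin{equation}\label{lin}
H(x)=\tfrac13\sum\nolimits_j(|y_j-x|-D)+O(\Delta^2/D+D^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
We start from the classical cap argument; cf.\ \cite{FT}. Let $r=D/\sqrt3$. No point is at distance less than $r$ from three particles. Hence the caps cut off the disk $B(x,r)$ by the bisectors between $x$ and its neighbors are disjoint. Let $s(\ell)$ be the area of the cap due to a neighbor at distance $\ell$. This function is convex, $s(2r)=0$, and $\pi r^2-6s(D)=\sqrt3D^2/2$. Therefore
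\[
{\rm area}\,V(x)-\frac{\sqrt3}2D^2\ge s(D)\Big(6-\sum_{\text{neighbors }y}\frac{2r-|y-x|}{2r-D}\Big).
\]
By the cosine rule, two neighbors subtend at $x$ an angle above $51.3^\circ$, and above $52.5^\circ$ if one of them is within $1.1D$ of $x$. So there are at most seven neighbors. If there are seven, all are farther than $1.1D$ and each summand is below $1/2$. Thus the bracket is at least $1$ unless there are exactly six.

Suppose $H(x)\le cD$ and put $\eta=\max(H(x),0)+D^*-D$. Then there are six neighbors, all within $D+C\eta$ of $x$. Each of the six consecutive angles is at least $\pi/3-C\eta/D$, and they add up to $2\pi$. Hence $|y_{j+1}-x-\omega(y_j-x)|\le C\eta$. The left side is $0$ or at least $1$, and $D^*-D\to0$. So \eqref{hex} holds with $\max(H(x),0)$ in place of $H(x)$.

Any other particle is seen from $x$ within $31^\circ$ of some $y_j$, so it is at distance at least $1.7D$ and does not affect the cell. If $H(x)$ is below a small constant $c_1$, then $y_j=x+\alpha\omega^j$ with $\alpha\in\bbL$, and
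\begin{equation}\label{perf}
H(x)=D(|\alpha|^2/n_*-1)\ge0.
\end{equation}
Finally, moving one vertex of a regular hexagon of side $D$ radially by $t$ adds $Dt/(2\sqrt3)$ to the area of the cell, to first order. A tangential move adds nothing to first order. This gives \eqref{lin}.
\end{proof}

Call $x$ \emph{perfect} if $H(x)<c_1$. Its neighbors then form a regular hexagon centered at $x$.

\subsection{Charts and rigidity}
An \emph{$R$-box} is a half-open rhombus of side $RD$ with sides parallel to those of the templates. For a box $Q$, let $\lambda Q$ be its concentric dilate. Put $Q^+=C_0Q$, where $C_0\gg C_1\gg1$ are absolute constants. We call $Q$ \emph{frozen} if $X$ coincides in $3Q$ with a set $z+\alpha\bbA$, $|\alpha|<2D/\sqrt3$. This set need not be a PGS.

\begin{lemma}\label{chart}
Let $Q$ be an $R$-box, $R\ge10$, with $E=H(Q^+)\le cD$. Every $R$-box in $3Q$ contains a pair of neighbors. Put $n=\lceil C_1R\rceil$ and $\Omega=\{i+j\omega:|i|,|j|\le n\}\subset\bbA$. For each pair of neighbors $x_0,x_1\in3Q$ there is an injective map (a chart) $Y:\Omega\to X\cap Q^+$ with $Y(0)=x_0$, $Y(1)=x_1$, which preserves neighbors and their cyclic order. The image of the sites with $|i|,|j|\le n/2$ contains $X\cap3Q$, and
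\[
|Y(k)-x_0-k(x_1-x_0)|\le CRE.
\]
\end{lemma}

\begin{proof}
An empty disk of radius $2D$ has energy above $cD$. Together with Lemma \ref{local}, this gives the first assertion. That lemma applies to every particle in $Q^+$, and consecutive neighbors of such a particle are neighbors of each other. So we can follow in $X$ the turns of any lattice path starting from $0$. Going around a unit triangle restores both the particle and the direction. Hence the endpoint depends only on the endpoint of the path, which defines $Y$.

Any two sites of $\Omega$ are joined in $\Omega$ by a path using only two adjacent directions. Suppose the first $i$ particles on its image are distinct. By \eqref{hex}, each of the first $i$ steps differs by at most $CE$ from the first step, rotated as the path prescribes. These steps all have positive projections on one direction, so the first $i+1$ particles are distinct. By induction we get injectivity and the displayed bound. Finally, the segment from $x_0$ to a particle of $3Q$ crosses $O(R)$ cells, and consecutive cells belong to neighbors. This proves the assertion about the image.
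\end{proof}

\begin{lemma}\label{rigid}
If an $R$-box $Q$ with $10\le R\le2D$ is not frozen, then $H(Q^+)\ge c_2R$, for an absolute $c_2>0$.
\end{lemma}

\begin{proof}
Suppose $E=H(Q^+)<c_2R$ with $c_2$ small, and take a chart. Choose a row with index in $(n/2,n)$, a row with index in $(-n,-n/2)$, and two columns likewise, each of energy at most $CE/n<c_1$. Their particles are perfect. Neighboring perfect particles share a triangle, so $Y(k)=z+\alpha k$ on all four lines, with the same $z,\alpha$. Each particle on them has the energy $H_\alpha$ given by \eqref{perf}, and $H_\alpha\le CE/n^2$.

It suffices to show that all particles inside the parallelogram bounded by these lines are perfect. If not, take a minimal parallelogram of rows and columns that contains an imperfect particle and on whose boundary all particles are perfect, with $Y(k)=z+\alpha k$. Let it have $a\times b$ interior sites. By minimality each interior row and column contains an imperfect particle. So the interior particles have energy at least $c_1\max(a,b)$.

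On the other hand, the union of their cells is bounded by sides of the cells of the boundary particles. It therefore has the same area as in $z+\alpha\bbA$. Hence their energy is $abH_\alpha\le Cc_2\max(a,b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem I(ii)]
Let $Q$ be an incorrect template. If it is not frozen, then $H(Q^+)\ge c_2D$. If it is frozen, then $|\alpha|^2\ge n_*+1$. By \eqref{perf}, it then contains at least $cD^2$ particles of energy at least $D/n_*$ each. In both cases $H(Q^+)\ge cD$. The sets $Q^+$ have bounded overlap, so \eqref{total} gives the assertion.
\end{proof}

\section{Counting configurations. Proof of Theorems I and III}

\subsection{Counting in boxes}
We call $X\cap Q$ the \emph{pattern} in $Q$.

\begin{lemma}\label{one}
Let $q,q'$ be $L$-boxes with a common side, $L\ge10$. Given the pattern in $q'$ and a bound $H(q^+)\le E$, there are at most $(L(2+E))^{CL^2}$ possible patterns in $q$. If $q$ is known to be frozen, there is at most one.
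\end{lemma}

\begin{proof}
If $E\le cD$, apply Lemma \ref{chart} to a pair of neighbors in $q'$. It places each of $O(L^2)$ particles within $CLE$ of a known point. If $E>cD$, use the trivial bound $(LD)^{CL^2}$. If $q$ is frozen, a pair of neighbors in $q'$ determines $z+\alpha\bbA$.
\end{proof}

Divide an $R$-box $Q$ into $L$-boxes, where $10\le L\le R=2^jL\le2D$. The \emph{skeleton} of $X$ is the set of non-frozen $L$-boxes $q$, together with the integers $\lceil H(q^+)\rceil$ and $\lceil H((1+\ve)q)\rceil$ for each of them. Here $\ve\in(0,1]$ is a fixed parameter.

\begin{lemma}\label{skel}
Suppose $H(Q^+)\le E$.

{\rm(i)} There are at most $CE/L$ non-frozen $L$-boxes, and the integers in the skeleton add up to at most $CE$. The number of possible skeletons is at most $\exp(C+CEL^{-1}\log L)$.

{\rm(ii)} Take $L\in[10,20)$. Given the pattern in one of the $L$-boxes, there are at most $\re^{C(1+E)}$ possible patterns in $Q$.
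\end{lemma}

\begin{proof}
By Lemma \ref{rigid} and bounded overlap, there are at most $CE/(2^iL)$ non-frozen dyadic $2^iL$-boxes. The parent of a non-frozen box is non-frozen. So these boxes form a rooted subtree of the $4$-ary tree with at most $CE/L$ vertices, which leaves $\exp(C+CE/L)$ possibilities. The integers form a list of at most $CE/L$ numbers with sum at most $CE$. This proves (i).

For (ii), fix the skeleton. Reveal the $L$-boxes one by one, each next to an earlier one, and apply Lemma \ref{one}.
\end{proof}

The next lemma is the key estimate. It is proved in Section 6.

\begin{lemma}\label{key}
Fix $\ve\in(0,1)$ and $\kappa>0$ with $F(\kappa)<\infty$. There is $L_0$ such that, for every $M$ and all $D\ge D_0(\ve,\kappa,L_1,M)$, the following holds for any given $L_1\ge L_0$. Let $L_0\le L\le L_1$ and $c_2L\le E^+\le M$, and let $q,q'$ be $L$-boxes with a common side. Given the pattern in $q'$ and the bounds $H((1+\ve)q)\le E$, $H(q^+)\le E^+$, the number of possible patterns in $q$ is at most
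\[
\exp\big(\kappa E+\ve E^++(1+\ve)^2F(\kappa)L^2\big).
\]
\end{lemma}

\subsection{Counting in the plane}

\begin{lemma}\label{global}
Fix $\ve>0$ and $\kappa>0$. For large $D$, in the plane or on a large torus, $\log N(A,d)$ is bounded by each of
\[
{\rm(a)}\ CDd,\qquad{\rm(b)}\ \ve Dd+C_\ve D^2|A|,\qquad{\rm(c)}\ (\kappa+\ve)Dd+(1+\ve)F(\kappa)D^2|A|.
\]
\end{lemma}

\begin{proof}
The total energy is $E=Dd$, and $|A|\le CE/D$ by Theorem I(ii). Take a translate of the template grid. At most $4|A|$ of its boxes $Q$ meet $A$, and their patterns determine $X$. Divide them dyadically into $L$-boxes. For each $Q$, specify $\lceil H(Q^+)\rceil$ and the pattern in one $L$-box. For bounded $L$ this has $\exp(O(ED^{-1}\log D))$ possibilities. Now (a) follows from Lemma \ref{skel}(ii).

For (b), take $L\in[10,20)$ and list $\lceil H(q^+)\rceil$ for all $O(D^2|A|)$ boxes $q$. There are at most $\re^{\ve s}C_\ve^m$ lists of $m$ non-negative integers with sum at most $s$. The bound of Lemma \ref{one} for one box is at most $C_\ve\re^{\ve H(q^+)}$. This gives (b) after renaming $\ve$.

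For (c), assume that $F(\kappa)<\infty$ and that $1/\ve$ is an integer. Take $L_0$ so large that Lemma \ref{key} applies and $L_0^{-1}\log L_0\le\ve$. Use $L\in[L_0,2L_0)$. Choose $M$ with $(L(2+s))^{CL^2}\le\re^{\ve s}$ for $s\ge M$.

Consider the $1/\ve$ translates of the grid by multiples of $\ve$ times the diagonal of an $L$-box. The boxes $(1+\ve)q$ overlap only in strips around the grid lines. A point lies in such strips for at most two translates. Hence each $X$ satisfies $\sum_qH((1+\ve)q)\le(1+6\ve)E$ for some translate.

Specify this translate and the skeletons, at a cost $\re^{C\ve E}$. Then reveal the $L$-boxes one by one. Use Lemma \ref{key} for non-frozen boxes with $\lceil H(q^+)\rceil\le M$, and Lemma \ref{one} for the others. A box meeting a correct template is frozen, so the sum of $L^2$ over non-frozen boxes is at most $(1+o(1))D^2|A|$. Altogether
\[
\log N(A,d)\le\kappa E+C(1+\kappa)\ve E+(1+\ve)^3F(\kappa)D^2|A|,
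\]
which gives (c) after renaming $\ve$.
\end{proof}

\subsection{Proof of Theorems I and III}
Let $u=\re^{\kappa D}$. Suppose that $\log N(A,d)\le\kappa'Dd+fD^2|A|$ for all $A,d$, with $\kappa'<\kappa$ and $f\ge0$. Surround a configuration in $\Lambda_n$ by an empty layer of templates and then by a fixed PGS. Sum over $d$ and over the $2^{|\Lambda_n|+O(n)}$ sets $A$. We find that the configurations in $\Lambda_n$ with a fraction at least $\theta$ of correct templates have total weight at most
\[
\exp\big(|\Lambda_n|\,(n_*\kappa D+(1-\theta)fD^2+1)+O_{D,u}(n)\big).
\]
Taking $\theta=0$ gives
\begin{equation}\label{Fup}
F_D(\kappa)\le f+D^{-2}.
\end{equation}
With any boundary condition, the partition function in $\Lambda_n$ is at least $Z(\Lambda_{n-1})$. By \eqref{sub}, the probability of a fraction at least $\theta$ of correct templates is therefore at most
\begin{equation}\label{LD}
\exp\big(-|\Lambda_n|D^2\,[F_D(\kappa)-(1-\theta)f-D^{-2}]+O_{D,u}(n)\big).
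\end{equation}

\begin{proof}[Proof of Theorem I(i), (iii)]
By \eqref{Fup} and Lemma \ref{global}(b), the convex functions $F_D$ are locally uniformly bounded on $(0,\infty)$. So they are locally equi-Lipschitz, and $F$ is finite and continuous. Bound (c) gives $\limsup F_D(\kappa)\le(1+\ve)F(\kappa-2\ve)$, hence $F_D\to F$. Bound (a) gives $F(\kappa)=0$ for large $\kappa$, so $\kappa_*<\infty$. The inequality $\kappa_*\ge\sqrt3\log2$ is Lemma \ref{lower} below. Finally, (iii) is bound (c) at $\kappa=\kappa_*$.
\end{proof}

\begin{proof}[Proof of Theorem III]
We start with $u\le\re^{cD}$. Let $\alpha\in[D+2,D+5]$ be a multiple of $3$ and $z\in\bbW$. Each particle of $z+\alpha\bbA$ may independently stay in place or move to one of three nearest sites. Thus $F_D(\kappa)\ge(1-10/D)\log4-10\kappa$ for $\kappa\ge0$. By monotonicity, $F_D(\kappa)\ge1$ for all $\kappa\le1/30$.

A template contains a rhombus $R$ with sides in $\bbL$, at distance at least $D$ from its complement, of area $Sn'$ with $n'\ge n_*-CD$. Condition on the configuration outside the template. By \eqref{sub}, the probability that $X$ equals a given PGS in the template is at most
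\[
u^{n_*}/Z(R)\le u^{n_*-n'}\re^{-n'}\le\re^{-D^2/2},
\]
if $c$ is small. Summing over PGSs, we see that correct templates are dominated by Bernoulli percolation with parameter $\re^{-D^2/3}$. This proves (ii), and also (i) in this range.

If (i) failed in the remaining range, it would fail along a sequence $D\to\infty$ with $D^{-1}\log u\to\kappa\in[c,\kappa_*-\ve]$. Here $F(\kappa)>0$. Choose $\eta>0$ so small that $f=(1+\eta)F(\kappa-2\eta)$ satisfies $(1-\ve)f<F(\kappa)$. By Lemma \ref{global}(c), estimate \eqref{LD} applies with this $f$ and $\theta=\ve$. For large $D$ it is summable in $n$, and the Borel--Cantelli lemma gives a contradiction.
\end{proof}

\section{Proof of the key estimate}

\subsection{Monotone fields}
Call a locally integrable planar vector field $v$ \emph{monotone} if the three distributions $\mu_e=\partial_e\la v,e\ra$, $e=1,\omega,\omega^2$, are non-negative measures. Put $\mu_v=\sum_e\mu_e$. The $\mu_e$ determine the symmetric gradient of $v$ linearly. They do not change when we add a \emph{rigid motion} $y\mapsto z+i\theta y$, $\theta\in\mathbb R$.

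We use two known facts.
\begin{description}
\item[{\rm(BD)}] On a disk, a family of fields whose symmetric gradients have bounded total variation is relatively compact in $L^1$, after subtracting suitable rigid motions \cite[Chapter II]{Te}.
\item[{\rm(Tan)}] For a Radon measure $\mu$ and $\mu$-almost every $x$, there are $r_i\to0$ and $c_i>0$ such that $c_i\mu(x+r_i\,\cdot\,)$ converges locally weakly to a non-zero Radon measure on the plane \cite[Theorem 2.5]{Pr}.
\end{description}

\begin{lemma}\label{sup}
Let $v$ be continuous and monotone on $B(x,r)$, and let $z\in\mathbb C$. Then $|v(x)-z|$ is at most $C$ times the mean of $|v-z|$ over $B(x,r)$.
\end{lemma}

\begin{proof}
We may take $z=0$. For each of the six vectors $e$ we have $e=\omega e+\bar\omega e$. So, for $s,t\in[0,r/2]$,
\[
\la v(x),e\ra\le\la v(x+se),e\ra\le\sum_\pm\la v(x+se+t\omega^{\pm1}e),\omega^{\pm1}e\ra.
\]
Average over $s$ and $t$.
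\end{proof}

Let $P=o+[0,1]a+[0,1]b$ be a parallelogram. Given $r>0$ and $z_a\in\mathbb C$, let $m_a$ be the supremum, over $x\in o+[0,1]b$, of the mean of $|v(y')-v(y)-z_a|$ over $(y,y')\in B(x,r)\times B(x+a,r)$. Define $m_b$ symmetrically. These numbers measure the mismatch between opposite sides. For continuous monotone $v$, two applications of Lemma \ref{sup} give
\begin{equation}\label{mis}
|v(y')-v(y)-z_a|\le Cm_a\quad\text{if }|y-x|,\ |y'-x-a|\le r/2,\quad x\in o+[0,1]b.
\end{equation}
Call $P$ \emph{$\eta$-good} if, for some $r,z_a,z_b$,
\begin{equation}\label{good}
m_a|b|+m_b|a|<\eta\,\mu_v({\rm int}\,P).
\end{equation}
This property is invariant under rescaling and under adding rigid motions. It persists under small translations of $P$ and small $L^1$-perturbations of $v$ among monotone fields, because $m_a,m_b$ are continuous and $\mu_v({\rm int}\,P)$ is lower semicontinuous.

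The proof of the next lemma follows the blow-up method of Fonseca and M\"uller \cite{FM} and Rindler's rigidity analysis for symmetric gradients \cite{Ri}. Positivity makes that analysis short here.

\begin{lemma}\label{cover}
Let $v$ be monotone on an open set $U$, with $\mu=\mu_v$ finite, and let $\eta>0$. There are finitely many disjoint closed $\eta$-good parallelograms in $U$, of diameter less than $\eta$ and with $\mu$-null boundaries, which cover $U$ up to a set of $\mu$-measure less than $\eta$.
\end{lemma}

\begin{proof}
Let $x$ be as in (Tan) and be a $\mu$-Lebesgue point of the densities $d\mu_e/d\mu$. By (BD), along a subsequence and modulo rigid motions, the fields $c_ir_iv(x+r_i\,\cdot\,)$ converge locally in $L^1$ to a monotone field $w$ on the plane. Its symmetric gradient is $T\mu_w$, where $\mu_w\ne0$ and $T$ is a constant quadratic form with a positive eigenvalue.

Regard $w$ as a $1$-form $w_1ds+w_2dt$, in linear coordinates in which $T$ has one of three normal forms.
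\begin{itemize}
\item $T=ds^2+dt^2$. Then $w_1+iw_2$ is entire and its derivative has non-negative real part. So $w$ is affine.
\item $T=ds^2$. Then $w_2=g(s)$ and $w_1=f(s)-tg'(s)$. Since $f'-tg''\ge0$ for all $t$, we get $g''=0$.
\item $T=2\,ds\,dt$. Then $w_1=g(t)$, $w_2=f(s)$ and $f'(s)+g'(t)\ge0$. Moving a constant from one summand to the other makes both non-negative.
\end{itemize}
In every case, up to an affine field, $w=f(s)\xi_1+g(t)\xi_2$ with constant vectors $\xi_1,\xi_2$ and non-decreasing $f,g$. Moreover $\mu_w$ is a positive multiple of $f'(s)+g'(t)$. We may assume that $f$ is not constant.

For small $\ell$, choose an interval $I$ of length $\ell$ on which $f$ increases by $\Delta\ge c\ell$ and whose endpoints are continuity points of $f$. Here constants depend on $w$. Let $J$ have length $\ell/\eta'$ and be centered at a point where $g$ is differentiable. The jumps of $g$ on $J$ are $o(\ell)$ as $\ell\to0$. For $P=I\times J$ and small $r$, the left side of \eqref{good} is at most $o(\ell)|J|+C\Delta\ell$, while $\mu_w({\rm int}\,P)\ge c\Delta|J|$. So $P$ is $\eta$-good for $w$ if first $\eta'$ and then $\ell$ are small.

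Hence $x+r_iP$ is $\eta$-good for $v$ when $i$ is large. A slight translation makes its boundary $\mu$-null. Let $G_j$ be the set of centers of arbitrarily small closed disks $B$ containing such a parallelogram of measure at least $\mu(B)/j$. We have shown that the $G_j$ increase to a set of full measure. We replace them by measurable hulls if necessary.

By the Vitali--Besicovitch theorem, any open $O\subset U$ contains finitely many disjoint parallelograms of the required kind, of total measure at least $\mu(G_j\cap O)/(2j)$. Start with $O=U$, remove them and repeat. Since $\mu$ is finite, the uncovered part of $G_j$ tends to zero in measure. Take $j$ large.
\end{proof}

\subsection{Periodic families}
Given a unit vector $\zeta$, a real number $\delta$ and a map $h:\bbA\to\bbW$, define the \emph{elongation} of the edge $\{k,k+e\}$ by
\begin{equation}\label{t}
t(k,e)=\delta+\la h(k+e)-h(k),\zeta e\ra.
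\end{equation}

\begin{lemma}\label{per}
Let $\Pi$ be a set of coset representatives of a finite-index sub-lattice of $\bbA$, and let $\lambda$ be an additive map from this sub-lattice to $\bbL$. Let $\cG$ be a finite family of maps $\Pi\to\bbW$. Suppose that every field
\[
\tilde h(k+l)=h_l(k)+\lambda(l),\qquad k\in\Pi,\quad h_l\in\cG,\quad l\text{ in the sub-lattice},
\]
has non-negative elongations. Suppose also that $\frac23\sum t\le E$ per period for one choice of $h_l$ independent of $l$. Then $\log|\cG|\le\kappa E+F(\kappa)|\Pi|$ for all $\kappa>0$.
\end{lemma}

\begin{proof}
Fix $\delta'>\delta$. As $D\to\infty$, there are $\alpha=\alpha(D)\in\bbL$ with $|\alpha|-D\to\delta'$ and $\alpha/|\alpha|\to\zeta$. By a diagonal argument, it suffices to check this for the dense set of $\zeta$ for which $\la\bbL,\zeta\ra$ is dense in $\mathbb R$. Take $\alpha_0\in\bbL$ nearest to $D\zeta$. For bounded $l\in\bbL$ we have $|\alpha_0+l|=|\alpha_0|+\la l,\zeta\ra+O(1/D)$. So a fixed finite set of vectors $l$ achieves any prescribed accuracy.

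For large $D$ the sets $\{\alpha k+\tilde h(k)\}$ are distinct ACs. Indeed, edges have length $D+t+\delta'-\delta+o(1)$, and all other distances exceed $1.7D$. By \eqref{lin}, one period occupies an area at most $S(|\Pi|+E'/D)$, where $E'=E+2|\Pi|(\delta'-\delta)+o(1)$. Counting these ACs gives
\[
F_D(\kappa)\ge\frac{|\Pi|\kappa D+\log|\cG|}{|\Pi|+E'/D}-\kappa D=\frac{\log|\cG|-\kappa E'}{|\Pi|+E'/D}.
\]
Let $D\to\infty$ and then $\delta'\to\delta$.
\end{proof}

We also need to repeat a single wall periodically. Let $o$ be the center of a unit triangle of $\bbA$, let $0\ne a\in\bbA$ and $\beta_\pm\in\bbW$, and take $\delta=0$. The \emph{straight wall} equals $\beta_-$ to the right of the line $o+\mathbb Ra$ and $\beta_+$ elsewhere. Let $E_0$ be its value of $\frac23\sum t$ per period $a$. Let $\lozenge$ be the rhombus whose vertices are $o$, $o+a$ and the centers of the two equilateral triangles with side $[o,o+a]$.

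\begin{lemma}\label{net}
Let $\cG$ be a finite family of maps $\bbA\to\bbW$ with non-negative elongations. Suppose they differ from the straight wall only at sites of $\lozenge$ at distance at least $2$ from its boundary. Then $\log|\cG|\le\kappa E_0+F(\kappa)|a|^2/3$.
\end{lemma}

\begin{proof}
Triangulate the plane with vertex set $o+a\bbA$. Let $\sigma$ be the orientation-preserving similarity taking the centers of the two triangles at $[o,o+a]$ to the corresponding values $\beta_\pm$ (a constant map if $\beta_+=\beta_-$). Let $G$ be the group generated by the shifts $a\bbA$ and the rotation by $2\pi/3$ about $o$. It preserves $\bbA$, and the rhombuses $g\lozenge$, $g\in G$, tile the plane, three per period.

Through $\sigma$, each $g$ corresponds to an isometry $\hat g$ with the same linear part and $\hat g\sigma=\sigma g$. These isometries are generated by the shifts $i\sqrt3(\beta_+-\beta_-)\bbA\subset\bbL$ and the rotation by $2\pi/3$ about $\beta_-$. So they preserve $\bbW$.

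On $g\lozenge$ use the field $\hat g\circ h_g\circ g^{-1}$, with arbitrary $h_g\in\cG$. If we used the straight wall everywhere, the value on each triangle would be the $\sigma$-image of its center. The elongation of an edge would then be a sum, over the lines it crosses, of elongations of straight walls. These are non-negative, since they occur in members of $\cG$ far from $\lozenge$. Every edge affected by the choice of $h_g$ lies in $g\lozenge$ and has non-negative elongation by assumption.

Elongations telescope along lattice lines, so $\frac23\sum t=3E_0$ per period. Apply Lemma \ref{per} with $|\Pi|=|a|^2$.
\end{proof}

\begin{lemma}\label{lower}
If $0<\kappa<\sqrt3\log2$, then $F(\kappa)>0$.
\end{lemma}

\begin{proof}
Take $a=m\in\mathbb N$, $\beta_+-\beta_-=1$ and $\zeta=-i$. Then $E_0=2m/\sqrt3$. A field with values $\beta_\pm$ has non-negative elongations exactly when the set $\{h=\beta_+\}$ is closed under adding $\omega$ and $\omega^2$. Such sets are bounded by paths with steps $\omega,\bar\omega$, with $2m$ steps along $[o,o+a]$. Keep the paths that alternate during the first and last $Cm^{2/3}$ steps and stay within $m^{2/3}$ of the line. There are $4^{m-o(m)}$ of them. Apply Lemma \ref{net} with $m$ large.
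\end{proof}

\subsection{Proof of Lemma \ref{key}}
If the lemma is false, there is a sequence of counterexamples with $L\to\infty$, $E^+\ge c_2L$ and $D\ge(LE^+)^{10}$. All limits below refer to this sequence, and we pass to subsequences freely. Choose one AC for each pattern counted. We may also pass to sub-families containing a fraction $\re^{-o(E^+)}$ of these ACs.

\smallskip\noindent\emph{Step 1: linearization.}
Take the chart based at a fixed pair of neighbors $x_0,x_1\in q'$. Let $z_0,\alpha\in\bbL$ be nearest to $x_0$ and $x_1-x_0$, and write
\[
Y(k)=z_0+\alpha k+h(k),\qquad h(k)\in\bbW,\quad|h(k)|\le CLE^+.
\]
Use \eqref{t} with $\zeta=\alpha/|\alpha|$ and $\delta=|\alpha|-D+D^{-1/2}$. The image of an edge has length $D+t-D^{-1/2}+O(D^{-4/5})$, so $t>0$. By \eqref{lin}, $H(Y(k))=\frac13\sum_et(k,e)+O(D^{-1/2})$. Define
\[
v(k/L)=\frac{4L}{3\sqrt3\,E^+}\big(\bar\zeta h(k)+\delta k\big)
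\]
and interpolate linearly on triangles. The field $v$ is continuous and monotone. Each edge contributes $2t/(3E^+)$ to $\mu_v$. So, in the coordinate $(x-z_0)/(\alpha L)$, the measure $E^+\mu_v$ is the energy, up to displacing mass by $o(1)$ and a total error $o(1)$.

\smallskip\noindent\emph{Step 2: a common limit.}
In this coordinate $q$ converges to a rhombus $q_\infty$ of side $1$. The fields $v$ are defined on a fixed disk $B\supset3q_\infty$, and $\mu_v(B)\le2$. By (BD), modulo rigid motions they lie in a fixed compact subset of $L^1(B)$. Cover this subset by at most $L$ balls of radius $o(1)$, and keep the most populated ball. We may thus assume that the fields of the whole family converge uniformly in $L^1(B)$, modulo rigid motions, to one monotone field $v_\infty$. The measures $\mu_v$ then converge locally weakly to $\mu=\mu_{v_\infty}$.

Let $U$ be the interior of $(1+\ve/2)q_\infty$, so that $E^+\mu(U)\le E+o(E^+)$. Fix $\eta>0$ and take parallelograms $P_1,\dots,P_m\subset U$ from Lemma \ref{cover}.

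\smallskip\noindent\emph{Step 3: outside the parallelograms.}
The compact set $K=(\overline{q_\infty}\cup\bigcup P_i)\setminus\bigcup{\rm int}\,P_i$ has $\mu(K)<\eta$. Cover a neighborhood of $K$ by a grid of $\rho L$-boxes $Q$. For a sufficiently small fixed $\rho$ we eventually have $\sum H(Q^+)\le C\eta E^+$.

The number of these boxes is bounded. For each of them, $\lceil H(Q^+)\rceil$ and the pattern in one smallest sub-box have $(LE^+)^C$ possibilities, by Step 1. By Lemma \ref{skel}(ii), the values of $h$ in a neighborhood of $LK$ have at most $\exp(C\eta E^+)$ possibilities. We fix these values.

\smallskip\noindent\emph{Step 4: inside a parallelogram.}
Let $P=o+[0,1]a+[0,1]b$ be one of the $P_i$. Let $o',a',b'\in\bbA$ be nearest to $Lo,La,Lb$, and put
\[
\Pi=\bbA\cap\big(o'+[0,1)a'+[0,1)b'\big).
\]
Let $\cG$ be the set of restrictions of $h$ to $\Pi$ that are still possible. We glue copies of $\Pi$, opening a crack along the seams wide enough to absorb the mismatch.

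Let $\Delta_a$ be the set of values of $h(k+a')-h(k)$ for $k$ within distance $C_P$ of the side $o'+[0,1]b'$. Here $C_P$ is a large constant depending on $P$. This set was fixed in Step 3. Put $M_a=0$ if $\Delta_a$ is a single point of $\bbL$, and $M_a=\max(1,\diam\Delta_a)$ otherwise. Define $\Delta_b,M_b$ symmetrically. By \eqref{mis}, $\diam\Delta_a\le C(m_a+o(1))E^+/L$, and likewise for $b$. So \eqref{good} gives
\begin{equation}\label{crack}
M_a|b'|+M_b|a'|\le C\eta E^+\mu(P)
\end{equation}
whenever $M_a,M_b$ equal these diameters. This is always so on $\bbA$. On $\bbH$, \eqref{crack} also holds if $E^+/L\to\infty$. The remaining case is treated in Section 6.4; for now assume \eqref{crack}.

The vectors $e$ with positive $a'$-coordinate in the basis $a',b'$ lie in an open half-plane. So there is a unit vector $\nu$ with $\la\nu,e\ra\ge1/2$ for all of them. If $M_a=0$, let $\lambda_a$ be the point of $\Delta_a$. Otherwise add $4M_a\zeta\nu$ to a point of $\Delta_a$, and let $\lambda_a\in\bbL$ be within distance $1$ of the result. For all those $e$ and all $z\in\Delta_a$,
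\begin{equation}\label{open}
0\le\la\lambda_a-z,\zeta e\ra\le6M_a.
\end{equation}
Choose $\lambda_b$ in the same way. Form the fields $\tilde h$ of Lemma \ref{per} with $\lambda(ia'+jb')=i\lambda_a+j\lambda_b$.

Consider an edge from $k\in\Pi$ to $k+e=k'+ia'+jb'$, where $k'\in\Pi$ and $i,j\in\{-1,0,1\}$ are not both zero. We have $h(k+e)-h(k')=iz+jz'$ for some $z\in\Delta_a$, $z'\in\Delta_b$. Hence
\[
\tilde h(k+e)-\tilde h(k)=h(k+e)-h(k)+i(\lambda_a-z)+j(\lambda_b-z').
\]
If $i\ne0$, the $a'$-coordinate of $e$ has the sign of $i$, and likewise for $j$. By \eqref{open}, the new elongation lies between $t$ and $t+6|i|M_a+6|j|M_b$. There are $O(|b'|)$ such edges with $i\ne0$ and $O(|a'|)$ with $j\ne0$. Lemma \ref{per} and \eqref{crack} now give
\begin{equation}\label{inside}
\log|\cG|\le\kappa(1+C\eta)E^+\mu(P)+F(\kappa)|\Pi|+o(E^+).
\end{equation}

\smallskip\noindent\emph{Step 5: summation.}
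The pattern in $q$ is determined by the data of Steps 3 and 4. Also $\sum|\Pi|\le(1+\ve)^2L^2$. So the logarithm of the number of patterns is at most
\[
\kappa E+C(1+\kappa)\eta E^++(1+\ve)^2F(\kappa)L^2+o(E^+).
\]
For small $\eta$ this contradicts the choice of the sequence.

\subsection{Thin walls on $\bbH$}
It remains to treat $\bbW=\bbH$ with $E^+=O(L)$. The difficulty is that a wall may join the two triangular components of $\bbH$, and parallel copies of such a wall cannot be stacked. In this subsection constants may depend on the sequence, but not on $\eta$.

If $F(\kappa)>0$, the bound $\re^{O(L)}$ from Lemma \ref{skel}(ii) already gives a contradiction. So assume $F(\kappa)=0$. Then $\kappa\ge\sqrt3\log2$, by Lemma \ref{lower}.

There are only $O(L)$ imperfect particles. So some row of the chart contains $cL$ consecutive perfect particles in $q$. In Step 1 we now take for $\alpha$ their common step. It has polynomially many possible values in $L$, so we may assume it is the same for the whole family. Then $h$ is constant along this part of the row.

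By (BD) and Lemma \ref{sup}, $v$ differs from a rigid motion by $O(1)$ on compact subsets of $B$. Comparing the two ends of the perfect run shows that $\delta L$ and the angular part of this rigid motion are bounded. Hence $h$ takes values in a fixed finite set on the sites of $2Lq_\infty$.

This has two consequences. First, elongations telescope along lattice lines, so any $R$-box there with $R\ge1$ has energy $O(R)$. Second, put $\zeta_0=\lim\zeta$ and $t^0=\la h(k+e)-h(k),\zeta_0e\ra$. Since $t^0$ takes finitely many values and $t-t^0\to0$, eventually
\begin{equation}\label{t0}
0\le t^0\le(1+o(1))\,t.
\end{equation}

Let $P$ be one of the $P_i$, with $|a|\ge|b|$. Since $\mu(P)\le C|a|$, \eqref{good} gives $m_b\le C\eta$. A change of $h$ along an edge changes $v$ by at least $c$. So, by \eqref{mis}, $h$ is constant near each of the two sides parallel to $a$. Call the two values $\beta_-,\beta_+$, with $\beta_+$ on the left.

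If $\beta_-=\beta_+$, then $\Delta_b=\{0\}$ and $0\in\Delta_a$. So \eqref{crack} and \eqref{inside} hold.

Suppose $\beta_-\ne\beta_+$. Then $h$ is not constant along the other sides, so $m_a\ge c$ and $|b|\le C\eta|a|$. Two lattice directions make an angle at least $\pi/6$ with $a$, and $\la\beta_+-\beta_-,\zeta_0e\ra\ne0$ for one of them. Summing $t^0$ along lines in that direction gives $\mu(P)\ge c|a|$. Thus the sum of $|a|$ over all such $P_i$ is bounded independently of $\eta$. Put $\theta=\sqrt\eta$. To complete Step 5 it now suffices to prove
\begin{equation}\label{thin}
\log|\cG|\le\kappa E^+\mu(P)+C\theta\log(1/\theta)\,|a'|+o(L).
\end{equation}

\smallskip\noindent\emph{Case 1: $a$ makes an angle at least $2\theta$ with every lattice direction.}
Choose a center of a unit triangle within distance $1$ of the midpoint of the side $o'+[0,1]b'$. Take it as the origin of orthonormal coordinates $(x,y)$, with the $x$-axis along $a'$. Let $\Pi'$ consist of the sites of $\Pi$ with
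\[
|y|\le\theta\big(\min(x,|a'|-x)-C'\theta|a'|\big).
\]
The width of $\Pi$ is $O(\theta^2|a'|)$. So, for large $C'$, every lattice line through $\Pi'$ crosses both long sides. By \eqref{t0}, on $\Pi'$ we have
\begin{equation}\label{between}
\la\beta_-,\zeta_0e\ra\le\la h,\zeta_0e\ra\le\la\beta_+,\zeta_0e\ra
\end{equation}
for the three vectors $e$ with positive $y$-coordinate.

Replace $h$ outside $\Pi'$ by the straight wall along the $x$-axis. An edge in one of these three directions that leaves $\Pi'$ ends above the axis, and one that enters $\Pi'$ starts below it. So \eqref{between} shows that the new field still has $t^0\ge0$.

By Lemma \ref{net}, there are at most $\re^{\kappa E_0}$ restrictions to $\Pi'$. All but $O(\theta|a'|)$ of the lattice lines contributing to $E_0$ cross both long sides of $\Pi$. Hence $E_0\le E^+\mu(P)+C\theta|a'|+o(L)$. The set $\Pi\setminus\Pi'$ lies in two $C\theta|a'|$-boxes. By Lemma \ref{skel}(ii), it has at most $\exp(C\theta|a'|+o(L))$ patterns. This gives \eqref{thin}.

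\smallskip\noindent\emph{Case 2: $a$ is within an angle $2\theta$ of a lattice direction, say of $1$.}
Then $\Pi$ meets $O(\theta|a'|)$ rows. On each row $\la h,\zeta_0\ra$ is non-decreasing, so it changes $O(1)$ times.

Divide a $C|a'|$-box containing $\Pi$ dyadically into $\ell$-boxes, with $1/\theta\le\ell<2/\theta$. Around a frozen $\ell$-box $h$ is affine and bounded, hence constant if $\theta$ is small. So all changes occur in non-frozen boxes. By Lemma \ref{skel}(i), the set of these boxes has $\exp(C\theta\log(1/\theta)|a'|)$ possibilities and contains $O(|a'|/\theta)$ sites. Choose among these sites the $O(\theta|a'|)$ places of change, and then the new values. This specifies $\la h,\zeta_0\ra$ on $\Pi$ with $\exp(C\theta\log(1/\theta)|a'|)$ possibilities in total.

Now reveal the remaining values $h(k)$ in order of increasing $\operatorname{Re}k$. Let $T_k$ be the sum of $t^0$ over the two edges from $k-\omega$ and $k-\bar\omega$ to $k$. Since $\omega+\bar\omega=1$, the number $T_k$ is known before $h(k)$ is revealed. The candidates for $h(k)$ lie on a line perpendicular to $\zeta_0$, at mutual distances at least $1$. Their values of $t^0$ on the first edge lie in $[0,T_k]$ and differ by at least $\sqrt3/2$. So the number of candidates is at most
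\[
1+\lfloor2T_k/\sqrt3\rfloor\le2^{2T_k/\sqrt3}.
\]
Choosing uniformly at each step gives every member of $\cG$ with the specified $\la h,\zeta_0\ra$ a probability at least $2^{-2\sum_kT_k/\sqrt3}$. By \eqref{t0}, $\sum_kT_k\le\frac32E^+\mu(P)+o(L)$. So there are at most $2^{\sqrt3E^+\mu(P)+o(L)}$ such members. As $\kappa\ge\sqrt3\log2$, this proves \eqref{thin} and completes the proof of Lemma \ref{key}.\qed

\section{Proof of Theorem II}

Let $u\ge\re^{(\kappa_*+\ve)D}$. Theorem I(iii), applied with $\ve/2$, gives $N(A,d)\le u^{(1-c_\ve)d}$. Summing over $d\ge p|A|$, we obtain
\begin{equation}\label{P}
\sum_{X:\,A(X)=A}u^{-d(X)}\le\re^{-\tau|A|},\qquad\tau=\tfrac12c_\ve p\log u.
\end{equation}
We show that Theorem II follows once $\tau$ exceeds an absolute constant, whatever the number of PGSs. Section 7.1 is Zahradn\'{\i}k's argument \cite{Za} in the form of \cite{BI}; see also \cite[Chapter 7]{FV}. Section 7.2 is a version of the theorem of Dobrushin and Shlosman \cite{DS}, using the bounded-cost principle of \cite{BLP}. Section 7.3 follows \cite{BK}.

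\subsection{Dominant phases}
A \emph{contour} $\Gamma$ is a connected component of $A(X)$, called its support, together with the pattern on it. Let $|\Gamma|$ be the number of its templates. For a set $V$ of templates, let $\partial V$ be the part of $V$ adjacent to its complement, and let $V^\circ=V\setminus\partial V$.

If $\Gamma$ is finite, each component $I$ of the complement of its support has a connected layer $\partial I$ of correct templates. So $I$ has a PGS as its \emph{label}. The finite components form $\Int\Gamma$, and the \emph{hull} of $\Gamma$ is the union of the support and $\Int\Gamma$. We call $\Gamma$ a $\vp$-contour if its outer label is $\vp$. Filling each component with its label gives an AC $X_\Gamma$. Put $w(\Gamma)=u^{-d(X_\Gamma)}$.

Let $Z_\vp(V)$ be the total weight of the ACs with exterior $\vp$ whose contours all have hulls in $V^\circ$. Expanding in external contours shows that this is the partition function of a gas of $\vp$-contours with hulls in $V^\circ$. In this gas the supports are at mutual distances greater than $1$, and the weights are
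\[
K(\Gamma)=w(\Gamma)\prod_{I\subset\Int\Gamma}\frac{Z_{{\rm label}(I)}(I)}{Z_\vp(I)}.
\]

We use the following consequence of \cite{KP}. Suppose that non-negative shift-invariant contour weights add up to at most $\re^{-\tau|A|/2}$ over each support $A$, and that $\tau$ exceeds an absolute constant. Then the logarithm of the partition function is a sum of terms $\Phi(\mathcal C)$ over connected clusters $\mathcal C$, with
\begin{equation}\label{KP}
\sum_{\mathcal C\ni t}|\Phi(\mathcal C)|\,\re^{|\mathcal C|}\le\re^{-\tau/4}.
\end{equation}
Here $|\mathcal C|$ is the number of templates covered by the cluster. Consequently this logarithm differs from $f'|V|$ by at most $|\partial V|/2$, where $f'\in[0,1]$ is the pressure of the gas.

Apply this to the weights $\hat K=\min(K,w\re^{\tau|\Gamma|/2})$. Call the resulting partition functions $\hat Z_\vp\le Z_\vp$ and the pressures $f_\vp$. Put $f=\max f_\vp$, $a_\vp=f-f_\vp$ and $\cP_u=\{\vp:a_\vp=0\}$. Fix $\lambda\in(0,1]$ with $\lambda\le a_\vp/2$ for all $\vp\notin\cP_u$.

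Call a template \emph{bad} unless it is $\vp$-correct for some $\vp\in\cP_u$. For $\vp\notin\cP_u$, define $Z^*_\vp(V)$ like $Z_\vp(V)$, but with an extra factor $\re^\lambda$ for each template of $V$ joined to the exterior by a path of bad templates. For $\vp\in\cP_u$ put $Z^*_\vp=Z_\vp$.

\begin{lemma}\label{Z}
For all $\vp$ and finite $V$ we have $Z^*_\vp(V)\le\re^{f|V|+|\partial V|}$. If $\vp\in\cP_u$, then $K=\hat K$ for all $\vp$-contours.
\end{lemma}

\begin{proof}
We use induction on $|V|$. For a $\vp$-contour in $V$, the induction hypothesis and $|\partial\Int\Gamma|\le8|\Gamma|$ give
\[
K(\Gamma)\le w(\Gamma)\exp(a_\vp|\Int\Gamma|+12|\Gamma|).
\]
Call $\Gamma$ small if $a_\vp\diam\Gamma\le1$, and large otherwise. A small contour has $a_\vp|\Int\Gamma|\le|\Gamma|$, so $K(\Gamma)=\hat K(\Gamma)$. If $a_\vp=0$, all contours are small and we are done.

Otherwise fix the large external contours, and let $O$ be the part of $V$ outside their hulls. The other external contours and their interiors contribute at most $\re^{\lambda|O|}\hat Z_\vp(O)$. Apply the induction hypothesis inside the large ones. Since $|\partial O|\le|\partial V|+8\sum|\Gamma|$, we get
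\[
Z^*_\vp(V)\le\re^{f|V|+|\partial V|/2}\sum\re^{-a_\vp|O|/2}\prod w(\Gamma)\re^{13|\Gamma|},
\]
where the sum is over families of large, mutually external contours.

Consider the gas of large $\vp$-contours with weights $w\re^{18|\Gamma|}$. Call its partition functions $Z'$ and its pressure $f'$. This pressure is at most the total weight of the contours through one template. So \eqref{P} gives $f'\le\frac12\re^{-1/a_\vp}\le a_\vp/2$. Also $\re^{f'|\Int\Gamma|}\le\re^{4|\Gamma|}Z'(\Int\Gamma)$. Hence the last sum is at most
\[
\re^{-f'|V|}\sum\prod w(\Gamma)\re^{18|\Gamma|}Z'(\Int\Gamma)=\re^{-f'|V|}Z'(V)\le\re^{|\partial V|/2}.\qedhere
\]
\end{proof}

Thus, for $\vp\in\cP_u$, the untruncated gas satisfies \eqref{KP}. The usual consequences of a convergent expansion follow. The distributions associated with $Z_\vp(V)$ converge to a Gibbs measure $\mu_\vp$. This measure is invariant under template shifts and has exponential decay of correlations. A contour $\Gamma$ occurs as an external contour with probability at most $K(\Gamma)\le w(\Gamma)\re^{\tau|\Gamma|/2}$. Together with \eqref{P} and the Borel--Cantelli lemma, this gives (ii), (iii) and mutual singularity.

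Next, impose the boundary condition $\vp$ outside a set $V$ with connected complement. No interior with a label other than $\vp$ can meet this complement. So we obtain the same gas, restricted to the contours with $X_\Gamma=\vp$ outside $V$. Hence $\vp$ generates $\mu_\vp$.

\subsection{Absence of other Gibbs measures}
In this subsection constants may depend on $D$ and $u$. Let $\cB_n$ be the union of $\Lambda_n^c$ and the components of bad templates that meet or touch it.

\begin{lemma}\label{B}
In every Gibbs measure, the expectation of $|\cB_n\cap\Lambda_n|$ is at most $Cn$.
\end{lemma}

\begin{proof}
Condition on the configuration outside $\Lambda_n$, and normalize weights by $u^{-n_*|\Lambda_n|}$. Leaving $\partial\Lambda_n$ empty and using a phase $\vp\in\cP_u$ inside shows that the partition function is at least $\re^{f|\Lambda_n|-Cn}$.

In the other direction, surround $X\cap\Lambda_n$ by an empty layer and then by $\vp$. The layer belongs to one contour $\Gamma$. Every template of $\cB_n\cap\Lambda_n$ is joined to $\Gamma$ by bad templates. By Lemma \ref{Z} and \eqref{P}, the partition function with the extra factor $\re^{\lambda|\cB_n\cap\Lambda_n|}$ is at most
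\[
\re^{f|\Lambda_n|+Cn}\sum_\Gamma w(\Gamma)\re^{9|\Gamma|}\le\re^{f|\Lambda_n|+Cn}.
\]
Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{inf}
In every EGM, almost surely all components of bad templates are finite.
\end{lemma}

\begin{proof}
Suppose not. By tail triviality, some EGM $\mu$ almost surely has an infinite bad component. We show that $\mu$ is invariant under the shift by each unit vector $s\in\bbZ^2$. The infinite bad components then have positive density, contrary to Lemma \ref{B}.

Take $k$ large and $n\gg k$. Let $\cB$ be the union of $\cB_n$, $\Lambda_k$ and the bad components that meet or touch $\Lambda_k$. By Lemma \ref{B}, with probability at least $3/4$ the set $\cB$ is connected and $|\cB\cap\Lambda_n|\le Cn$, with $C$ independent of $k$. Average over $m\in[n/4,n/2]$. We find $m$ for which the event
\[
G=\Big\{\cB\text{ is connected},\ \sum_{t\in\cB}\re^{-\dist(t,\partial\Lambda_m)/3}\le M\Big\}
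\]
has probability at least $1/2$, with $M$ independent of $k,n$.

If $\cB$ is connected, each component $V$ of its complement has a label $\vp\in\cP_u$ on $\partial V$. Let $\bar X$ be obtained by filling each $V$ with its label. Given the configuration outside $\Lambda_n$, the probability of $\bar X$ is proportional to
\begin{equation}\label{filled}
u^{\#(\bar X\cap\Lambda_n)}\prod_VZ_\vp(V)=u^{\#(\bar X\cap\Lambda_n)}\exp\sum_{t\notin\cB}(f+g(t)).
\end{equation}
Here $-g(t)$ is the sum of $\Phi(\mathcal C)/|\mathcal C|$ over the clusters $\mathcal C\ni t$ of the relevant gas that come within distance $1$ of $\cB$. By \eqref{KP}, $|g(t)|\le C\re^{-\dist(t,\cB)}$. Also, changing $\cB$ only at distance at least $\ell$ from $t$ changes $g(t)$ by at most $C\re^{-\ell}$.

On $G$, let $J$ be the $10$-neighborhood of the part of $\cB$ within distance $5$ of $\partial\Lambda_m$. Its size is bounded in terms of $M$. Define $\bar X'$ to be empty on $J$, equal to $\bar X$ shifted by $s$ on $\Lambda_m\setminus J$, and equal to $\bar X$ elsewhere. Outside $J$ and within distance $3$ of $\partial\Lambda_m$, the last two prescriptions agree, because $\bar X$ is locally a PGS there. So $\bar X'$ is admissible.

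It is a filled configuration for the central box $\Lambda_k+s$. Its set $\cB'$ consists of $\cB\setminus\Lambda_m$, $(\cB+s)\cap\Lambda_m$ and the $1$-neighborhood of $J$. The last part joins the pieces, so $\cB'$ is connected. The number of preimages of $\bar X'$ is bounded, since $J$ lies in the part of $\cB'$ near $\partial\Lambda_m$, which has bounded size.

The particle number in $\Lambda_n$ and $|\cB\cap\Lambda_n|$ change by bounded amounts. Compare $g(t)$ with $g'(t+s)$ inside $\Lambda_m$ and with $g'(t)$ outside. The differences, and the unpaired terms near $\partial\Lambda_m$, are at most
\[
C\min\big(\re^{-\dist(t,\cB)},\re^{-\dist(t,\partial\Lambda_m)}\big)\le C\sum_{b\in\cB}\re^{-\dist(t,b)/3-\dist(b,\partial\Lambda_m)/3}.
\]
Their sum over $t$ is at most $CM$. Hence \eqref{filled} changes by a bounded factor.

So, for any event $\mathcal A$ determined in $\Lambda_k$, its shift by $s$ has probability at least $c\,\mu(\mathcal A\cap G)\ge c(\mu(\mathcal A)-1/2)$, with $c$ independent of $k$. Therefore $\mu$ and its shift are not mutually singular. Both are EGMs, so they coincide.
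\end{proof}

By Lemma \ref{inf}, in an EGM the distance from $\cB_n$ to the origin tends to infinity almost surely. Condition on $\cB_n$ and on the label $\vp\in\cP_u$ of the component $V\ni0$ of its complement. The distribution in $V$ is the one associated with $Z_\vp(V)$. Hence every EGM, and so every Gibbs measure, is a mixture of the $\mu_\vp$. Since these are mutually singular, they are exactly the EGMs.

A symmetry of $\bbW$ permutes the EGMs. By (ii), $\vp$ is the set of sites occupied with $\mu_\vp$-probability greater than $1/2$. So the symmetry takes $\mu_\vp$ to the measure generated by the image of $\vp$, and $\cP_u$ is a union of classes. This proves (i).

\subsection{Periodic boundary conditions}
On the torus $T$ of $n\times n$ templates, call a component of $A(X)$ long if its diameter is at least $n/10$. The other components are treated as planar contours. With only such contours, the proof of Lemma \ref{Z} applies to subsets of $T$, up to a factor $1+o(1)$ due to clusters of size at least $n/10$.

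Fix the union $A\ne\varnothing$ of the long components. By \eqref{P} on the torus, the corresponding ACs have total weight at most $\re^{f|T|-(\tau-16)|A|}$. There are at most $C^mn^{20m/n}$ such sets of size $m$, and $m\ge n/10$. So ACs with a long component have total weight $o(\re^{f|T|})$.

Every other AC has a connected exterior with at least $n/10$ templates and a single label $\vp$. For $\vp\notin\cP_u$, the bound on $Z^*_\vp$ shows that these ACs have weight $O(\re^{f|T|-\lambda n/10})$. For $\vp\in\cP_u$, \eqref{KP} shows that their weight is $(1+o(1))\re^{f|T|}$ and that their distribution converges to $\mu_\vp$. This proves (iv).\qed

\section{A brief note on what remains open}

The constant $\kappa_*$ is characterized by \eqref{F}, but we have no closed formula for it. For $\re^{cD}<u\le\re^{(\kappa_*-\ve)D}$ we show that correct templates are rare, but we do not exclude a sparse infinite component of them, and we do not describe the EGMs. As in \cite{MSS}, the dominant classes are not identified when there are several PGS-classes. In the range of Theorem II they might depend on $u$. The four sliding diameters on $\bbH$ are not considered here.

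\end{document}
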